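\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\ind}{ind}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rz}{\mathbb R}
\newcommand{\rN}{{\mathbb R^N}}
\newcommand{\LL}{\mathrm L}
\newcommand{\R}{\mathrm R}
\newcommand{\D}{\mathrm D}
\newcommand{\X}{\mathrm X}
\newcommand{\V}{\mathrm V}
\newcommand{\Rn}{{}_0\mathrm R}
\newcommand{\Dn}{{}_0\mathrm D}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathbb W}
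\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\skp}[2]{\langle#1,#2\rangle}

\title{\sc Generalized Electro-Magneto Statics in Exterior Domains
with Bounded Measurable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the static Maxwell system for differential forms in a nonsmooth exterior
domain $\Omega\subset\rN$, $N\geq3$, in polynomially weighted spaces. The medium is
only assumed to be bounded, measurable, symmetric and uniformly positive definite.
We prove that the static operator has closed range if and only if no $H$-limit of
dilations of the medium carries a static field of critical size, and that it is
then a Fredholm operator into the space of compatible data. If all these limits are
constant, the exceptional weights, the dimensions of the kernels and the number of
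multipoles of each order are exactly those of the vacuum. This extends Pauly's
isomorphism theorem from $C^1$-media with a prescribed power decay to media which
converge at no particular rate, oscillate slowly, or are periodic or stationary
ergodic. Finally we characterize the media of this class for which the multipoles
may be taken to be generalized spherical harmonics.\\[2mm]
{\bf AMS MSC-Classifications} 35Q60, 78A30, 35B27, 47A53
\end{abstract}

\tableofcontents

\section{Introduction}

In a bounded domain with the Maxwell compactness property, electro-magneto statics
is governed by a Fredholm operator, however rough the medium may be. In an exterior
domain compactness fails at infinity. One has to introduce weights and to exclude
some of them, and the existing theory for general weights asks the medium to be
differentiable and close to the vacuum far out. In this paper we remove these
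assumptions and identify the property of the medium on which the weighted theory
depends.

We write $\rot$ for the exterior derivative and $\dv$ for the co-derivative, and
consider in an exterior domain $\Omega\subset\rN$ the system
\begin{equation}\label{system}
\rot E=G,\qquad \dv\eps E=f
\end{equation}
for a $q$-form $E$. The model boundary condition is the vanishing of the tangential
trace of $E$; mixed conditions are covered as well. For $N=3$ the ranks $q=1$ and
$q=2$ give classical electro statics and magneto statics. The data are taken from
$\LL^2_s=(1+r^2)^{-s/2}\LL^2$, $r=|x|$, so the natural space for $E$ is $\LL^2_t$
with $t=s-1$.

The weights $s=0$ and $s=1$ go back to Kress \cite{kress} and Picard
\cite{picard81,picard90}. General weights were treated for $\Omega=\rN$ and
$\eps=\id$ by Weck and Witsch \cite{ww}, building on McOwen \cite{mcowen}. The
result closest to ours is due to Pauly \cite[Theorem 4.1]{pauly07}. He assumes that
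$s>1-N/2$, that $s-N/2\notin\mathbb N_0$, and that $\eps$ is $C^1$ outside a ball
with
\begin{equation}\label{old}
\partial^\alpha(\eps-\id)=O(r^{-\tau-|\alpha|})\quad(|\alpha|\leq1),\qquad
\tau>\max\{0,s-N/2\},\quad\tau\geq-s .
\end{equation}
Then \eqref{system}, supplemented by finitely many constraints, defines an
isomorphism, and the solutions lie in $\LL^2_{s-1}$ up to a finite sum of
generalized spherical harmonics. Differentiability and power decay are also assumed
for the weighted Helmholtz decompositions in \cite{pauly08}, which include negative
weights, and in the work of Osterbrink and Pauly \cite{op} on mixed boundary
conditions.

We replace \eqref{old} by information on the \emph{tangent media} of $\eps$, the
$H$-limits of sequences $\eps(2^{j_n}\,\cdot\,)$ with $j_n\to\infty$. Every medium
has tangent media. Let $\Sigma(\eps)$ be the set of all $t$ for which some tangent
medium admits a nontrivial static field in $\rN\setminus\{0\}$ that is bounded by
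$r^{-t-N/2}$ in the quadratic mean. Our results are the following.
\begin{itemize}
\item For every medium and every $t\in\rz$, the operator of \eqref{system} on
$\LL^2_t$ has a finite dimensional kernel. Its range is closed if and only if
$t\notin\Sigma(\eps)$, and then it has finite codimension in the space of compatible
data (Theorem \ref{fredholm}).
\item If all tangent media are constant, then
$$\Sigma(\eps)=\{\pm(N/2+n):n\in\mathbb N_0\}\cup
\begin{cases}\{N/2-1\},&q\in\{1,N-1\},\\ \emptyset,&2\leq q\leq N-2.\end{cases}$$
For all other $t>-N/2$ Pauly's isomorphism persists, with the same number of
multipoles of each order, now adapted to the medium. For all other $t<-N/2$ the
operator is onto and we compute the dimension of its kernel (Theorem \ref{main}).
No regularity and no rate are needed, and $\eps$ need not converge at infinity.
\item A weighted square integrability condition on $\eps-\id$ decides whether the
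multipoles may be replaced by generalized spherical harmonics
(Theorem \ref{euclid}). This contains the theorem under \eqref{old}.
\end{itemize}

Several ideas are borrowed from neighbouring fields. $H$-convergence and the
div-curl lemma are due to Murat and Tartar \cite{mt}. Blow-down arguments for
second order equations were introduced by Avellaneda and Lin \cite{al87}, and Lin
\cite{lin} used $G$-limits of dilations to prove Liouville theorems for scalar
equations. For second order equations in the whole space, solutions of polynomial
growth were counted in \cite{al89} for periodic coefficients and in \cite{fo} under
a quantitative sublinearity condition on the correctors. Bella, Giunti and Otto
\cite{bgo} construct effective multipoles in random media; under quantitative
ergodicity assumptions they obtain two-scale expansions, which are finer than what
we prove. Homogenization of differential forms is studied by Dario \cite{dario}.
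Our criterion is an analogue of Favard's condition for band-dominated operators on
$\mathbb Z$, see \cite{cwl,seidel}, with $H$-limits in place of limit operators.
Lemma \ref{finite} uses the determinant argument of Colding and Minicozzi \cite{cm}
in the form given by Kleiner \cite{kleiner}. To our knowledge the three theorems
above are new, also for $N=3$.

We do not use the results of \cite{pauly07} in the proofs, and the parity of $N$
plays no role. The powers of the solution operator studied there are not considered
here.

\section{Definitions and preliminaries}\label{prelim}

Let $N\geq3$ and let $U_R$ be the open ball of radius $R$ about the origin. The
complement of the domain $\Omega$ is a compact, possibly empty, subset of $U_1$. We
put
$$\Omega_j:=\Omega\cap U_{2^j},\qquad A_j:=\{2^j<r<2^{j+1}\},\qquad
\rho:=(1+r^2)^{1/2}.$$
Forms are real (complex forms are treated by separating real and imaginary parts),
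and forms of rank $q\notin\{0,\dots,N\}$ are zero. We omit the rank $q$ when it is
clear. The $\LL^2$-duality is $\skp{\cdot}{\cdot}$, the norm of $\LL^2_t$ is
$\|E\|_t=\|\rho^tE\|$, and $\|E\|_A$ is the unweighted norm on a set $A$. Signs are
chosen such that $\dv$ is the formal adjoint of $-\rot$, so that
$\Delta=\rot\dv+\dv\rot$. For forms on $\Omega$ the index `loc' refers to
$\overline\Omega$.

The boundary condition is encoded in closed subspaces $\bR^q$ of
$\{E\in\LL^{2,q}:\rot E\in\LL^{2,q+1}\}$ which contain $C_c^\infty(\Omega)$ and
satisfy $\rot\bR^q\subset\bR^{q+1}$. The adjoint of $-\rot$ on $\bR^{q}$ is $\dv$ on
a space $\bD^{q+1}$. We assume the \emph{Maxwell local compactness property}:
$$\bR^q\cap\bD^q\hookrightarrow\LL^{2,q}_\loc\quad\text{is compact for all }q.$$
The setting of \cite{pauly07} is the case where $\bR^q$ is the closure of
$C_c^\infty(\Omega)$. The property holds for weak Lipschitz domains with mixed
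boundary conditions \cite{bps}, and for $\Omega=\rN$, where $\bR\cap\bD=H^1$. The
projection theorem gives
\begin{equation}\label{helm}
\LL^{2,q}=\overline{\rot\bR^{q-1}}\oplus\cH^q\oplus\overline{\dv\bD^{q+1}},\qquad
\cH^q:=\ker\rot\cap\ker\dv,\qquad d^q:=\dim\cH^q .
\end{equation}

A form vanishing in $U_1$ can be approximated by test forms and so satisfies every
boundary condition. Hence $\bR$ and $\bD$ are invariant under multiplication by
cut-off functions which are constant in $U_1$, and such cut-offs define $\R_\loc$
and $\D_\loc$. We fix a smooth radial function $\eta$ with $0\leq\eta\leq1$,
$\eta=0$ in $U_2$ and $\eta=1$ outside $U_4$. We use the Hilbert spaces
$$\R_t:=\{E\in\R_\loc\cap\LL^2_t:\rot E\in\LL^2_{t+1}\},\qquad
\D_t:=\{F\in\D_\loc\cap\LL^2_t:\dv F\in\LL^2_{t+1}\},$$
and denote the kernels of $\rot$ and $\dv$ in them by $\Rn_t$ and $\Dn_t$. Cutting
off with $1-\eta(\cdot/n)$ shows that forms of bounded support are dense in $\R_t$,
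$\D_t$ and $\R_t\cap\D_t$. Therefore
\begin{equation}\label{parts}
\skp{\rot E}{F}=-\skp{E}{\dv F}\qquad\text{for }E\in\R^q_t,\ F\in\D^{q+1}_{-t-1}.
\end{equation}
Conversely, by the definition of the adjoint, a form in $\LL^2_t$ which annihilates
the rotations of all boundedly supported forms in $\bR$ belongs to $\Dn_t$. The same
holds with $\rot$ and $\dv$ interchanged. In particular
\begin{equation}\label{annih}
(\Rn_{t})^\perp\subset\Dn_{-t},\qquad(\Dn_{t})^\perp\subset\Rn_{-t}.
\end{equation}

We fix $\kappa\geq1$. A \emph{medium} is a measurable field $\eps$ on $\rN$ of
symmetric transformations of $q$-forms with $\kappa^{-1}\leq\eps\leq\kappa$. Its
values outside $\Omega$ are irrelevant. We put
$$\X_t(\eps):=\R_t\cap\eps^{-1}\D_t,\qquad\Max E:=(\dv\eps E,\rot E).$$
The restriction of $\Max$ to $\X_t(\eps)$ is $\Max_t$, and its kernel is
$\cH_t(\eps)$. Since $\cH_0(\eps)$ is a complement of $\overline{\rot\bR^{q-1}}$ in
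$\ker\rot$, it has dimension $d^q$. The operator $\Max_t$ maps into the space of
\emph{compatible data}
$$\B_t:=\overline{\dv\D^q_t\times\rot\R^q_t}
\subset\LL^{2,q-1}_{t+1}\times\LL^{2,q+1}_{t+1}.$$
By the preceding remarks $\B_t$ is the annihilator of
$\Rn^{q-1}_{-t-1}\times\Dn^{q+1}_{-t-1}$. It does not depend on $\eps$.

We need the div-curl lemma up to the boundary, cf.\ \cite{pauly19}.

\begin{lem}\label{divcurl}
Let $E_n\wto E$ in $\bR^q$ and $F_n\wto F$ in $\bD^q$, with all supports in a fixed
ball. Then $\skp{E_n}{F_n}\to\skp EF$.
\end{lem}

\begin{rem}\label{divcurlrem}
Let $U\subset\rN$ be open, let $E_n\wto E$ and $F_n\wto F$ in $\LL^2_\loc(U)$, and
let $\rot E_n$, $\dv F_n$ be bounded in $\LL^2_\loc(U)$. Multiplying by test
functions and applying the lemma in $\rN$, we get $E_n\cdot F_n\to E\cdot F$ in the
sense of distributions.
\end{rem}

\begin{proof}
Let $\Pi$ be the orthogonal projector onto $\ker\rot$. By \eqref{helm} the sequences
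$(1-\Pi)E_n$ and $\Pi F_n$ converge weakly in $\bR\cap\bD$, hence strongly in
$\LL^2_\loc$. Now pass to the limit in
$\skp{E_n}{F_n}=\skp{(1-\Pi)E_n}{F_n}+\skp{E_n}{\Pi F_n}$.
\end{proof}

\begin{lem}\label{strong}
Let $\eps_n$ be media, $E_n\in\R_\loc$ and $F_n\in\D_\loc$. Suppose that $E_n\wto0$
and $F_n-\eps_nE_n\to0$ in $\LL^2_\loc$, and that $\rot E_n$ and $\dv F_n$ are
bounded in $\LL^2_\loc$. Then $E_n\to0$ in $\LL^2_\loc$. The same holds, without
boundary conditions, in $\LL^2_\loc(U)$ for every open $U\subset\rN$.
\end{lem}

\begin{proof}
For a compactly supported cut-off $\chi$ we have
$\kappa^{-1}\|\chi E_n\|^2\leq\skp{\chi E_n}{\chi F_n}+o(1)$. The right hand side
tends to zero by Lemma \ref{divcurl}, applied along subsequences for which
$\chi F_n$ converges weakly.
\end{proof}

\section{Tangent media and static solutions in the whole space}

\begin{defini}\label{Hdef}
A sequence of media $\eps_n$ \emph{$H$-converges} to a medium $a$ if the following
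holds for every open $U\subset\rN$ and along every subsequence. Whenever
$$E_n\wto E,\qquad F_n\wto F,\qquad F_n-\eps_nE_n\to P\qquad\text{in }\LL^2_\loc(U)$$
and $\rot E_n$, $\dv F_n$ are bounded in $\LL^2_\loc(U)$, then $F-aE=P$.
\end{defini}

It suffices to check this inside open sets which cover $\rN$ up to a null set. The
next lemma is the compactness theorem of \cite{mt} for forms. A proof is given in
the appendix.

\begin{lem}\label{Hlem}
Every sequence of media has an $H$-convergent subsequence, and $H$-limits are
unique. If $\eps_n$ $H$-converges to $a$ and $E,\rot E\in\LL^2(\rN)$, then there are
$E_n\wto E$ in $\LL^2(\rN)$ with $\rot E_n=\rot E$ and $\dv\eps_nE_n=\dv aE$.
\end{lem}

\begin{defini}\label{tangent}
A \emph{tangent medium} of $\eps$ is an $H$-limit of $\eps(2^{j_n}\,\cdot\,)$ for
some integers $j_n\to\infty$. We call $\eps$ \emph{homogeneous at infinity} if each
of its tangent media is constant. A weight $t$ is \emph{critical} for a medium $a$
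if there is a nonzero $E\in\LL^2_\loc(\rN\setminus\{0\})$ with
\begin{equation}\label{critical}
\rot E=0,\quad\dv aE=0\quad\text{in }\rN\setminus\{0\},\qquad
\sup_{j\in\mathbb Z}2^{jt}\|E\|_{A_j}<\infty .
\end{equation}
The set of weights which are critical for some tangent medium of $\eps$ is denoted
by $\Sigma(\eps)$.
\end{defini}

\begin{rem}\label{examples}
\begin{itemize}
\item[\bf(i)] Convergence in $\LL^1_\loc$ implies $H$-convergence. Hence $\eps$ is
homogeneous at infinity if its mean oscillation over $U_R$ tends to zero as
$R\to\infty$. Examples are all media with a limit at infinity, and media equal to
$(2+\sin\log\log r)\id$ for large $r$.
\item[\bf(ii)] Suppose that for each constant form $\xi$ there is
$W\in\LL^2_\loc(\rN)$ with $\rot W=0$ and $\dv\eps W=0$, such that
$W(R\,\cdot)\wto\xi$ and $(\eps W)(R\,\cdot)$ converges weakly to a constant as
$R\to\infty$. Then every tangent medium maps $\xi$ to that constant, so $\eps$ is
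homogeneous at infinity. For periodic $\eps$ one obtains $W$ by projecting $\xi$,
$\eps$-orthogonally, off the closure of the rotations of periodic forms. The same
projection on the probability space and the ergodic theorem give $W$ for almost
every realization of a stationary ergodic medium, cf.\ \cite[Chapter 7]{jko}.
\item[\bf(iii)] Two media whose difference tends to zero at infinity have the same
tangent media.
\end{itemize}
\end{rem}

\begin{lem}\label{logcut}
Let $a$ be a medium. Suppose that
\begin{equation}\label{homest}
\|r^tE\|\leq C\big(\|r^{t+1}\rot E\|+\|r^{t+1}\dv aE\|\big)
\end{equation}
for all $E$ with compact support in $\rN\setminus\{0\}$ and
$E,\rot E,\dv aE\in\LL^2$. Then $t$ is not critical for $a$. For $t=0$ the estimate
holds for every medium, so $0\notin\Sigma(\eps)$ for every $\eps$.
\end{lem}

\begin{proof}
Let $E$ satisfy \eqref{critical} and let $\phi\in C_c^\infty(\rz)$ equal one near
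$0$. The rotation of $E_n:=\phi(n^{-1}\log r)E$ and the divergence of $aE_n$ are
bounded by $C(nr)^{-1}|E|$ and are supported in $O(n)$ dyadic annuli. So the right
hand side of \eqref{homest} for $E_n$ is $O(n^{-1/2})$, and $E=0$.

For the second claim let $\Pi$ be the projector onto $\ker\rot$ in $\LL^2(\rN)$.
Hardy's inequality for the Fourier transform gives
$\|(1-\Pi)E\|\leq\frac2{N-2}\|r\rot E\|$ and
$\|\Pi aE\|\leq\frac2{N-2}\|r\dv aE\|$. Insert these into
$\kappa^{-1}\|E\|^2\leq\skp{\Pi aE}{E}+\skp{aE}{(1-\Pi)E}$.
\end{proof}

A nonzero form which is homogeneous of degree $h$ lies in $\LL^2_t$ near infinity if
and only if $t<t_h:=-h-N/2$. We define
$$\Gamma:=\{h\in\mathbb Z:h\geq0\text{ or }h\leq-N\}\cup
\begin{cases}\{1-N\},&q\in\{1,N-1\},\\ \emptyset,&\text{otherwise},\end{cases}
\qquad\Sigma_0:=\{t_h:h\in\Gamma\}.$$
The least positive element of $\Sigma_0$ is called $t_*$. It equals $N/2-1$ for
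$q\in\{1,N-1\}$ and $N/2$ otherwise. The interval $(-N/2,t_*)$ does not meet
$\Sigma_0$.

\begin{lem}\label{const}
The critical weights of a constant medium lie in $\Sigma_0$. Hence
$\Sigma(\eps)\subset\Sigma_0$ if $\eps$ is homogeneous at infinity.
\end{lem}

\begin{rem}\label{harmonics}
Let $\cE_h$ be the space of irrotational and solenoidal $q$-forms on
$\rN\setminus\{0\}$ which are homogeneous of degree $h$. These are the generalized
spherical harmonics of \cite{ww} and \cite[Section 2]{pauly07}. Their components are
harmonic, so $\mu_h:=\dim\cE_h$ is finite. By the lemma $\mu_h=0$ for
$h\notin\Gamma$. For $1\leq q\leq N-1$ and $h\in\Gamma$ we have $\mu_h\geq1$.
Examples are
$\rot\big(\mathrm{Re}(x_1+ix_2)^{h+1}dx_3\wedge\dots\wedge dx_{q+1}\big)$ for
$h\geq0$, the form $\rot\dv(r^{2-N}dx_1\wedge\dots\wedge dx_q)$ and its derivatives
for $h\leq-N$, and $\rot r^{2-N}$ and its Hodge dual for $h=1-N$.
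\end{rem}

\begin{proof}
Let $a$ be constant, let $E\neq0$ satisfy \eqref{critical}, and put $h:=-t-N/2$.
The operator $\mathcal A:=a\rot\dv a+\dv\rot$ is elliptic. Indeed, the quadratic
form of its symbol is, up to sign, $|\xi\lrcorner ac|^2+|\xi\wedge c|^2$. If this
vanishes for $\xi\neq0$, then $c=\xi\wedge c'$ and
$ac\cdot c=(\xi\lrcorner ac)\cdot c'=0$. As $N\geq3$, the operator $\mathcal A$ has
a fundamental matrix which is smooth off the origin and homogeneous of degree $2-N$.

By \eqref{critical}, $E$ extends to a tempered distribution whose image under
$\mathcal A$ is supported at the origin. So $E$ is the sum of a polynomial and of
finitely many derivatives of columns of the fundamental matrix. The bound in
\eqref{critical} holds for all $j\in\mathbb Z$ and therefore leaves only the terms
of degree $h$. In particular $h\in\mathbb Z$.

Suppose that $1-N\leq h<0$. Then $E$ is locally integrable in $\rN$, and the
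distributions $\rot E$ and $\dv aE$ are supported at the origin and homogeneous of
degree $h-1$. They vanish if $h>1-N$. If $h=1-N$ they equal $c\,\delta_0$ and
$c'\delta_0$ with constant forms $c,c'$. From $\rot(c\,\delta_0)=0$ we get $c=0$
unless $q=N-1$, and from $\dv(c'\delta_0)=0$ we get $c'=0$ unless $q=1$. If both
distributions vanish, then $\mathcal AE=0$ in $\rN$ and $E$ is a polynomial, which
contradicts $h<0$. Hence $h\in\Gamma$.
\end{proof}

\section{Electro-magneto static operators}

In this section $0\leq q\leq N$ and the medium is arbitrary. Since $\eps$ cannot be
differentiated, we treat the field $E$ and its flux $F$ as independent unknowns. The
basic estimate will later be needed uniformly over a family of media.

\begin{lem}\label{key}
Let $\cF$ be a set of media. Suppose that $t$ is not critical for any $H$-limit of a
sequence $\eps_n(2^{j_n}\,\cdot\,)$ with $\eps_n\in\cF$ and $j_n\to\infty$. Then
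there is $L\in\mathbb N$, and for each $t'$ with $|t'-t|<1/L$ a constant $C$, such
that
\begin{equation}\label{apriori}
\|E\|_{t'}\leq C\big(\|\rot E\|_{t'+1}+\|\dv F\|_{t'+1}+\|F-\eps E\|_{t'}
+\|E\|_{\Omega_{2L}}\big)
\end{equation}
for all $\eps\in\cF$, $E\in\R_\loc\cap\LL^2_{t-1/L}$ and $F\in\D_\loc$. In
particular the left hand side is finite whenever the right hand side is.
\end{lem}

\begin{proof}
Put $e_j:=2^{jt}\|E\|_{A_j}$ and
$$g_j:=2^{j(t+1)}\big(\|\rot E\|_{A_j}+\|\dv F\|_{A_j}\big)
+2^{jt}\|F-\eps E\|_{A_j}.$$
We claim that there is $L$ such that, for all $\eps\in\cF$, all $E,F$ and all
$j\geq2L$,
\begin{equation}\label{step}
e_j\leq\tfrac14\max_{|k-j|\leq L}e_k+L\max_{|k-j|\leq L}g_k .
\end{equation}
Otherwise there are $\eps_n\in\cF$, $j_n\geq2n$ and pairs $(E_n,F_n)$ with
$e_{j_n}=1$ and with $e_k\leq4$, $g_k\leq1/n$ for $|k-j_n|\leq n$. Rescale the
components by $\tilde E_n(x):=2^{j_n(t+N/2)}E_n(2^{j_n}x)$, and $F_n$ likewise. This
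replaces $\eps_n$ by $\eps_n(2^{j_n}\,\cdot\,)$ and shifts the indices of $e$ and
$g$ by $j_n$. Along a subsequence the rescaled media $H$-converge to some $a$, and
$\tilde E_n\wto\tilde E$, $\tilde F_n\wto\tilde F$ in
$\LL^2_\loc(\rN\setminus\{0\})$. By Definition \ref{Hdef} we have
$\tilde F=a\tilde E$, so $\tilde E$ satisfies \eqref{critical}. Hence $\tilde E=0$.
Lemma \ref{strong} now gives $\|\tilde E_n\|_{A_0}\to0$, whereas this norm equals
one. This proves \eqref{step}.

Fix $j\geq2L$ and let $w_i:=2^{-|i-j|/L}$. The number $S:=\sup_{i\geq L}w_ie_i$ is
finite because $E\in\LL^2_{t-1/L}$. Since $w_i\leq2w_k$ for $|i-k|\leq L$,
\eqref{step} yields
$$w_ie_i\leq\tfrac12S+2L\sup_{k\geq L}w_kg_k\qquad(i\geq2L).$$
For $L\leq i<2L$ we have $w_i\leq4\cdot2^{-j/L}$. Therefore
$$e_j\leq S\leq4L\sum_{k\geq L}2^{-|j-k|/L}g_k
+4\cdot2^{-j/L}\max_{L\leq i<2L}e_i .$$
Multiply by $2^{j(t'-t)}$ and take the $\ell^2$-norm over $j\geq2L$. Since
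$|t'-t|<1/L$, Young's inequality for convolutions gives \eqref{apriori}.
\end{proof}

For $\cF=\{\eps\}$ the hypothesis of Lemma \ref{key} reads $t\notin\Sigma(\eps)$.

\begin{cor}\label{improve}
Let $[t_1,t_2]\cap\Sigma(\eps)=\emptyset$. If $E\in\X_{t_1}(\eps)$ and
$\Max E\in\LL^2_{t_2+1}$, then $E\in\X_{t_2}(\eps)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{key} with $F=\eps E$ at $t:=\sup\{t'\leq t_2:E\in\LL^2_{t'}\}$. It
shows that $E\in\LL^2_{t'}$ for all $t'\leq t_2$ with $t'<t+1/L$. Thus $t=t_2$ and
$E\in\LL^2_{t_2}$.
\end{proof}

\begin{lem}\label{finite}
The space $\cH_t(\eps)$ is finite dimensional for every medium $\eps$ and every
$t\in\rz$.
\end{lem}

\begin{proof}
We may assume $t<0$. Since $0\notin\Sigma(\eps)$, we can apply \eqref{apriori} with
weight zero to $(1-\eta(2^{1-j}\,\cdot\,))E$. This gives
\begin{equation}\label{hole}
\|E\|_{\Omega_j}\leq C_0\big(\|E\|_{A_j}+\|E\|_{\Omega_{2L}}\big)\qquad
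(E\in\cH_t(\eps),\ j\geq2L)
\end{equation}
with $C_0$ independent of $j$. Let $\theta:=4^{-2|t|}/(2C_0)$.

Let $A^*:=\{1/2<r<4\}$ and fix an orthonormal basis of $\LL^2(A^*)$. There is $m_1$
with the following property: if $E$ solves the homogeneous system in $A^*$ for any
medium and is orthogonal to the first $m_1$ basis elements, then
$\|E\|_{A_0}\leq\theta\|E\|_{A^*}$. Indeed, a normalized sequence of counterexamples
tends weakly to zero, and Lemma \ref{strong} gives a contradiction. The same
argument shows that $\|E\|_{\Omega_{2L}}\leq\theta\|E\|_{\Omega_{2L+1}}$ on a
subspace of $\cH_t(\eps)$ of finite codimension $m_2$. By scaling and \eqref{hole},
for each $j\geq2L$ we have
$$\|E\|_{\Omega_j}\leq4^{-2|t|}\|E\|_{\Omega_{j+2}}$$
on a subspace of codimension at most $m:=m_1+m_2$.

Take $n>m$ linearly independent elements of $\cH_t(\eps)$, and let $Q_j$ be their
Gram matrix in $\LL^2(\Omega_j)$. It is positive definite for large $j$, and
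$Q_{j+2}\geq Q_j$. The min-max principle gives
$\det Q_{j+2}\geq16^{2|t|(n-m)}\det Q_j$. On the other hand
$\det Q_j\leq C4^{|t|nj}$. Letting $j\to\infty$ we obtain $2(n-m)\leq n$, that is,
$n\leq2m$.
\end{proof}

\begin{theo}\label{fredholm}
Let $\eps$ be any medium and $t\in\rz$. The following statements are equivalent:
\begin{itemize}
\item[\bf(i)] $t\notin\Sigma(\eps)$.
\item[\bf(ii)] $\Max_t$ has closed range in $\LL^2_{t+1}\times\LL^2_{t+1}$.
\item[\bf(iii)] $\Max_t:\X_t(\eps)\to\B_t$ is a Fredholm operator.
\end{itemize}
The set $\Sigma(\eps)$ is closed and does not contain $0$. If $t\notin\Sigma(\eps)$,
then the range of $\Max_t$ has codimension at most $\dim\cH_{-t}(\eps)$, and it
equals $\B_t$ if $t\leq0$. Moreover, in this case
\begin{equation}\label{sum}
\LL^2_t=\D_t+\eps\R_t ,
\end{equation}
and
$$S_\eps:\Rn_t\times\Dn_t\to\LL^2_t,\qquad(E,F)\mapsto F-\eps E,$$
is a Fredholm operator whose kernel and cokernel have the same dimensions as those
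of $\Max_t$.
\end{theo}

\begin{rem}
The last assertion is a weighted Helmholtz decomposition for rough media. For
instance, $\LL^2_t=\Rn_t+\eps^{-1}\Dn_t$ for all $t\leq0$ outside $\Sigma(\eps)$.
\end{rem}

\begin{rem}\label{halflines}
The set $\Sigma(\eps)$ can be large, even for smooth media close to $\id$. Let
$q=1$, and let $a_\beta$ act as $1$ on radial and as $\beta$ on tangential
covectors. If $Y_\ell$ is a spherical harmonic of degree $\ell\geq1$, then
$\rot(r^\nu Y_\ell)$ is a static field for $a_\beta$ provided that
$\nu(\nu+N-2)=\beta\ell(\ell+N-2)$. So the weights
$$\pm\big((N/2-1)^2+\beta\ell(\ell+N-2)\big)^{1/2}$$
are critical for $a_\beta$. Let $0<\delta<1$ and $\eps=a_{\beta(r)}$ with
$\beta(r)=1+\delta\sin\log\log r$ for large $r$. Then every $a_\beta$ with
$|\beta-1|\leq\delta$ is a tangent medium. The intervals swept out by these weights
overlap for large $\ell$. Hence the range of $\Max_t$ fails to be closed for
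\emph{all} sufficiently large $|t|$.
\end{rem}

\begin{proof}
Consider the bounded operator
$$T:\R_t\times\D_t\to\B_t\times\LL^2_t,\qquad
(E,F)\mapsto\big((\dv F,\rot E),\,F-\eps E\big),$$
with components $T_1$ and $T_2$. Assume that \eqref{apriori} holds with $t'=t$ on
$\R_t\times\D_t$, as it does under (i). We show that (iii) and the further
assertions on $\Max_t$, \eqref{sum} and $S_\eps$ follow.

The kernel of $T$ is isomorphic to $\cH_t(\eps)$, so it is finite dimensional. The
range is closed. Otherwise there are unit vectors $(E_n,F_n)\perp\ker T$ with
$T(E_n,F_n)\to0$. They tend weakly to zero, so $E_n\to0$ in $\LL^2_\loc$ by
Lemma \ref{strong}. Then \eqref{apriori} gives $(E_n,F_n)\to0$, which is absurd.

A functional on $\B_t\times\LL^2_t$ has the form $(b,P)\mapsto\ell(b)+\skp PH$ with
$H\in\LL^2_{-t}$. Suppose it annihilates the range of $T$. Testing on
$\Rn_t\times\Dn_t$ we find
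$$H\perp\Dn_t,\qquad\eps H\perp\Rn_t ,$$
so $H\in\cH_{-t}(\eps)$ by \eqref{annih}. If $H=0$, then $\ell=0$, because $T_1$ has
dense range. Thus the range of $T$ has codimension at most
$\dim\cH_{-t}(\eps)<\infty$. If $t\leq0$, then $H\in\Rn_{-t}\subset\Rn_t$. Hence
$\skp{\eps H}{H}=0$, and $T$ is onto.

The ranges of $T_1$ and $T_2$ are dense. They also have finite codimension, so they
are closed, and $T_1$ and $T_2$ are onto. For $T_2$ this is \eqref{sum}. It follows
that $T_1|_{\ker T_2}$ and $T_2|_{\ker T_1}$ have the kernel of $T$ and cokernels
isomorphic to that of $T$. These two operators are $\Max_t$ and $S_\eps$. This
proves (iii), and (iii) implies (ii).

Now assume (ii). Then there are $R$ and $C$ such that
$\|E\|_t\leq C\|\Max E\|_{t+1}$ for all $E\in\X_t(\eps)$ vanishing in $U_R$. If not,
there are $E_n$ vanishing in $U_n$ with $\|E_n\|_t=1$ and $\Max E_n\to0$. By (ii)
their distance from the finite dimensional space $\cH_t(\eps)$ tends to zero. So a
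subsequence converges in $\LL^2_t$, and the limit must be zero, a contradiction.

Let $a$ be the $H$-limit of $\eps_n:=\eps(2^{j_n}\,\cdot\,)$ with $j_n\to\infty$. By
scaling, \eqref{homest} holds for $\eps_n$, with a constant independent of $n$, for
forms with compact support in $\{r>2^{-j_n}R\}$. Let $E$ be as in
Lemma \ref{logcut} and let $E_n$ be given by Lemma \ref{Hlem}. Off the support of
$E$ we have $E_n\to0$ in $\LL^2_\loc$ by Lemma \ref{strong}. Choose
$\psi\in C_c^\infty(\rN\setminus\{0\})$ equal to one near the support of $E$. Then
$$\psi E_n\wto E,\qquad\rot(\psi E_n)\to\rot E,\qquad
\dv(\eps_n\psi E_n)\to\dv aE\qquad\text{in }\LL^2 .$$
So \eqref{homest} holds for $a$, and (i) follows from Lemma \ref{logcut}.

Finally, if $t\notin\Sigma(\eps)$, then \eqref{apriori} holds on
$\R_{t'}\times\D_{t'}$ for all $t'$ near $t$. We have shown that this implies (ii),
and hence (i), for $t'$. Thus $\Sigma(\eps)$ is closed. It does not contain $0$ by
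Lemma \ref{logcut}.
\end{proof}

\section{Generalized electro-magneto statics}

For $q\in\{0,N\}$ the medium can be eliminated from \eqref{system}. From now on we
therefore assume that
$$1\leq q\leq N-1\qquad\text{and}\qquad\eps\text{ is homogeneous at infinity}.$$
Lemma \ref{const} and Corollary \ref{improve} for the identity show that
$\cH^p\subset\LL^2_t$ for all ranks $p$ and all $t<N/2-1$. So for $s>1-N/2$ we may
define, as in \cite{pauly07}, the Hilbert space of data
$$\W_s:=\big(\Dn^{q-1}_s\cap(\cH^{q-1})^\perp\big)\times
\big(\Rn^{q+1}_s\cap(\cH^{q+1})^\perp\big).$$
For $t>-N/2$ we put $\underline t:=\min\{t,-1\}$ and introduce the Hilbert space
$$\V_t(\eps):=\{E\in\X_{\underline t}(\eps):\Max E\in\LL^2_{t+1}\}$$
with its graph norm. By Corollary \ref{improve} it consists of all solutions with
data in $\LL^2_{t+1}$ which lie in some $\LL^2_{t'}$ with $t'>-N/2$.

\begin{theo}\label{main}
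We have $\Sigma(\eps)=\Sigma_0$. For each negative $h\in\Gamma$ there is a space of
multipoles $\cM_h\subset\X_0(\eps)$ of dimension $\mu_h$. Every nonzero $E\in\cM_h$
has $\Max E$ of bounded support, and it belongs to $\LL^2_t$ for all $t<t_h$ and for
no $t>t_h$. For every $t\notin\Sigma_0$ the following holds.
\begin{itemize}
\item[\bf(i)] If $t>-N/2$, then
$$\V_t(\eps)=\X_t(\eps)\dotplus\sum_{0<t_h<t}\cM_h ,$$
and all sums are direct. If $\Phi:\V_t(\eps)\to\rz^{d^q}$ is linear, continuous and
injective on $\cH_0(\eps)$, then
$$\V_t(\eps)\to\W_{t+1}\times\rz^{d^q},\qquad
E\mapsto\big(\dv\eps E,\rot E,\Phi(E)\big),$$
is a topological isomorphism.
\item[\bf(ii)] If $t<-N/2$, then $\Max_t:\X_t(\eps)\to\B_t$ is onto and
$$\dim\cH_t(\eps)=d^q+\sum_{0\leq h<-t-N/2}\mu_h .$$
\end{itemize}
For $t\in\Sigma_0$ the range of $\Max_t$ is not closed.
\end{theo}

\begin{rem}
The spaces $\cM_h$ do not depend on $t$. For $N=3$ we have $\mu_{-2-\ell}=2\ell+1$.
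So each medium of Remark \ref{examples} has one monopole, three dipoles, five
quadrupoles and so on. For $2\leq q\leq N-2$ the data weight $s=N/2$, which is
excluded in \cite{pauly07}, is admissible.
\end{rem}

We prepare the proof by three lemmas.

\begin{lem}\label{base}
For every $t>-N/2$ the operator $\Max:\V_t(\eps)\to\W_{t+1}$ is onto with kernel
$\cH_0(\eps)$. If $t<t_*$, then $\V_t(\eps)=\X_t(\eps)$.
\end{lem}

\begin{proof}
Since $\Sigma(\eps)$ does not meet $(-N/2,t_*)$, Corollary \ref{improve} identifies
the kernel and gives the last claim. The range lies in $\W_{t+1}$ by \eqref{parts}.
By Theorem \ref{fredholm} the operator $\Max_{\underline t}$ is onto
$\B_{\underline t}$. So it suffices to show $\W_s\subset\B_{s-1}$ for
$1-N/2<s\leq0$.

Let $(f,G)\in\W_s$ and $v\in\Dn^{q+1}_{-s}\subset\LL^2$. By \eqref{helm} we can
write $v=v_0+v_1$ with $v_0\in\cH^{q+1}\subset\LL^2_{-s}$ and
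$v_1\in\overline{\dv\bD^{q+2}}$. We have $v_1=\dv w$ for some
$w\in\Rn^{q+2}_{-1}\cap\D^{q+2}_{-1}$. This is trivial if $q+2>N$, and otherwise it
follows from Theorem \ref{fredholm} for the identity, the rank $q+2$ and the weight
$-1$. Since $v_1\in\LL^2_{-s}$ and $-1\leq-s-1<N/2-1$, Corollary \ref{improve} gives
$w\in\D_{-s-1}$. Hence $\skp Gv=\skp G{\dv w}=0$ by \eqref{parts}. Interchanging
$\rot$ and $\dv$ and using the rank $q-2$, we find $f\perp\Rn^{q-1}_{-s}$ in the
same way. Thus $(f,G)\in\B_{s-1}$.
\end{proof}

The next lemma treats the vacuum. For the boundary condition of \cite{pauly07} its
second part is contained in that paper. We use the following theorem of McOwen
\cite{mcowen}. Let $s>N/2$ and $s-N/2\notin\mathbb N$. If $g\in\LL^2_s(\rN)$
annihilates all harmonic polynomials of degree less than $s-N/2$, then $g=\Delta w$
with $\partial^\alpha w\in\LL^2_{s-2+|\alpha|}(\rN)$ for $|\alpha|\leq2$. We write
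$$\cE^t:=\bigoplus_{0<t_h<t}\cE_h .$$

\begin{lem}\label{vacuum}
Let $t\notin\Sigma_0$. If $t<-N/2$, then
$\dim\cH_t(\id)=d^q+\sum_{0\leq h<-t-N/2}\mu_h$. If $t>t_*$, then
$\V_t(\id)=\X_t(\id)\dotplus\eta\cE^t$.
\end{lem}

\begin{proof}
Let $t<-N/2$ and $E\in\cH_t(\id)$. The components of $E$ are harmonic for $r>1$.
Expansion in spherical harmonics gives $E=P+E'$, where $P$ is a polynomial form of
degree less than $-t-N/2$, $E'=O(r^{2-N})$ and $\nabla E'=O(r^{1-N})$. The
polynomials $\rot P$ and $\dv P$ tend to zero at infinity and hence vanish. If
$P=0$, then $E\in\cH_{-1}(\id)=\cH^q$. Conversely, $P=0$ for $E\in\cH^q$.

It remains to show that every irrotational and solenoidal polynomial $P$ of such a
degree occurs. By Poincar\'e's lemma $P=\rot Q=\dv Q'$ with polynomial forms $Q,Q'$.
The form $\dv(\eta Q')-\rot(\eta Q)$ has compact support. By \eqref{helm} it equals
$E_1-F_1$ with $E_1\in\Rn_0$ and $F_1\in\Dn_0$. Then
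$E:=\rot(\eta Q)+E_1=\dv(\eta Q')+F_1$ belongs to $\cH_t(\id)$ and has the
polynomial part $P$.

Now let $t>t_*$ and $E\in\V_t(\id)$, and put $s:=t+1$. We work with sums of forms of
different ranks and the operator $\mathcal D:=\rot+\dv$, whose square is $\Delta$.
We have $g:=\mathcal D(\eta E)\in\LL^2_s(\rN)$. Choose $g_0\in C_c^\infty(\rN)$ with
the same moments of order less than $s-N/2$ as $g$. Let $w$ be McOwen's solution of
$\Delta w=g-g_0$, and let $w_0$ be the Newton potential with $\Delta w_0=g_0$. The
form $\eta E-\mathcal D(w+w_0)$ is annihilated by $\mathcal D$. So it is harmonic in
$\rN$, and since it lies in $\LL^2_{-1}$ it vanishes.

Expanding $w_0$ at infinity and taking the components of rank $q$, we obtain for
large $r$
$$E=E'+\sum_{h\leq1-N,\ t_h<t}E_h,\qquad E'\in\LL^2_t,\quad\nabla E'\in\LL^2_{t+1},$$
with smooth forms $E_h$ which are homogeneous of integer degree $h$. Thus
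$\sum\rot E_h$ lies in $\LL^2_{t+1}$ near infinity. Its terms are homogeneous of the
distinct degrees $h-1$ with $t_h<t$, so each of them vanishes. The same applies to
$\dv E_h$. Hence $E_h\in\cE_h$ and $E-\eta\sum E_h\in\X_t(\id)$. Finally,
$\eta\cE^t\subset\V_t(\id)$ and $\eta\cE^t\cap\LL^2_t=\{0\}$.
\end{proof}

The medium $\eps$ need not be close to a constant one in norm, and it is not clear
that it can be deformed to $\id$ through media which are homogeneous at infinity. We
compute the index by truncating $\eps$ at scales where it looks constant.

\begin{lem}\label{index}
If $t,-t\notin\Sigma_0$, then $\Max_t$ has the same index for $\eps$ as for $\id$.
\end{lem}

\begin{proof}
By Theorem \ref{fredholm} we may compare the indices of $S_\eps$ and $S_\id$. These
operators act between the same spaces. Choose integers $i_n\to\infty$ such that
$\eps(2^{i_n}\,\cdot\,)$ $H$-converges to a medium $a$, which is constant, and put
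$$\eps_n:=\eps\ \text{ in }U_{2^{i_n}},\qquad\eps_n:=a\ \text{ elsewhere}.$$
The media $(1-\theta)\eps_n+\theta\,\id$, $0\leq\theta\leq1$, are constant outside a
ball. They give a norm continuous path of Fredholm operators, so
$\ind S_{\eps_n}=\ind S_\id$. We have to show that $\ind S_{\eps_n}=\ind S_\eps$ for
large $n$.

\emph{Step 1: uniform estimates.} Every $H$-limit of a sequence
$\eps_{n_k}(2^{j_k}\,\cdot\,)$ with $j_k\to\infty$ is constant. To see this, pass to
a subsequence along which $i_{n_k}-j_k$ tends to $-\infty$, tends to $+\infty$, or
equals a fixed integer $l$. In the first case the limit is $a$. In the second case
it is a tangent medium of $\eps$. In the third case $n_k\to\infty$, and
$\eps(2^{j_k}\,\cdot\,)=\eps(2^{i_{n_k}}2^{-l}\,\cdot\,)$ $H$-converges to $a$. So
the condition of Definition \ref{Hdef} holds with the limit $a$ both in $\{r<2^l\}$
and in $\{r>2^l\}$, and the limit is again $a$. By Lemmas \ref{const} and \ref{key},
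\eqref{apriori} holds at the weights $t$ and $-t$ for all $\eps_n$, uniformly in
$n$.

\emph{Step 2: bordering.} Let $m:=\dim\cH_t(\eps)$. Choose test forms
$\varphi_1,\dots,\varphi_m$ such that $\pi E:=(\skp E{\varphi_i})_i$ maps
$\cH_t(\eps)$ bijectively onto $\rz^m$. Let $\mathcal C$ be a complement of the
range of $S_\eps$ in $\LL^2_t$. Define
$$\hat S_n:\Rn_t\times\Dn_t\times\mathcal C\to\LL^2_t\times\rz^m,\qquad
(E,F,c)\mapsto(F-\eps_nE+c,\ \pi E),$$
and define $\hat S$ in the same way with $\eps$. Then $\hat S$ is bijective, and
$\hat S_n$ is a Fredholm operator of index $\ind S_{\eps_n}-\ind S_\eps$. It is
enough to show that $\hat S_n$ is injective with dense range for large $n$.

Suppose that $\hat S_n(E_n,F_n,c_n)=0$ and $\|E_n\|_t+\|c_n\|_t=1$ along a
subsequence. On any fixed ball $\eps_n=\eps$ for large $n$. So every weak limit
point lies in $\ker\hat S=\{0\}$. Thus $E_n\wto0$ and $c_n\to0$. Lemma \ref{strong}
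gives $E_n\to0$ in $\LL^2_\loc$, and Step 1 gives $\|E_n\|_t\to0$. This is a
contradiction.

Suppose next that, along a subsequence, $(H_n,\beta_n)\in\LL^2_{-t}\times\rz^m$
annihilates the range of $\hat S_n$ and that $\|H_n\|_{-t}+|\beta_n|=1$. Every weak
limit point annihilates the range of $\hat S$. Thus $H_n\wto0$ and $\beta_n\to0$. By
\eqref{annih},
$$H_n\in\Rn_{-t},\qquad\eps_nH_n-\sum_i\beta_{n,i}\varphi_i\in\Dn_{-t}.$$
Apply Lemma \ref{strong} and Step 1, now at the weight $-t$, to this pair. We get
$\|H_n\|_{-t}\to0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\notin\Sigma_0$. If $t<-N/2$ or $t>t_*$, then also $-t\notin\Sigma_0$, so
Lemma \ref{index} applies. For $t<-N/2$ the operator $\Max_t$ is onto by
Theorem \ref{fredholm}, and its index is the dimension of its kernel. Hence (ii)
follows from Lemma \ref{vacuum}. The isomorphism in (i) follows from
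Lemma \ref{base} and the bounded inverse theorem. For $t<t_*$ that lemma also gives
the decomposition in (i), with an empty sum.

Let $t>t_*$. The map $\Max:\X_t(\eps)\to\W_{t+1}$ factors through $\V_t(\eps)$ and
also through $\B_t$. By Lemma \ref{base} and the additivity of the index,
$$d^q-\dim\big(\V_t(\eps)/\X_t(\eps)\big)=\ind\Max_t-\dim\big(\W_{t+1}/\B_t\big).$$
The right hand side is the same for $\eps$ and for $\id$. So Lemma \ref{vacuum}
yields
\begin{equation}\label{count}
\dim\big(\V_t(\eps)/\X_t(\eps)\big)=\dim\cE^t .
\end{equation}
In particular $\X_t(\eps)$ is closed in $\V_t(\eps)$, being an operator range of
finite codimension.

Data of bounded support are dense in $\W_{t+1}$. Indeed, by Lemmas \ref{base} and
\ref{vacuum} this space is the image of $\X_t(\id)\dotplus\eta\cE^t$ under
$(\dv,\rot)$. Forms of bounded support are dense in $\X_t(\id)$, and the forms in
$\eta\cE^t$ have compactly supported images. Since $\Max:\V_t(\eps)\to\W_{t+1}$ is
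an open map, the space
$$\V_c:=\{E\in\X_{-1}(\eps):\Max E\text{ has bounded support}\}$$
is dense in $\V_t(\eps)$. Therefore $\V_t(\eps)=\X_t(\eps)+\V_c$, and by
\eqref{count} the subspace $\V_c\cap\LL^2_t$ has codimension $\dim\cE^t$ in $\V_c$.

By Corollary \ref{improve} we have $\V_c\subset\X_t(\eps)$ for $t<t_*$, and
$\V_c\cap\LL^2_t$ does not change while $t$ stays between two consecutive points of
$\Sigma_0$. For negative $h\in\Gamma$ let $\cM_h$ be a complement of
$\V_c\cap\LL^2_{t_h+1/2}$ in $\V_c\cap\LL^2_{t_h-1/2}$. Then $\dim\cM_h=\mu_h$, the
elements of $\cM_h$ have the stated integrability, and
$\V_c=(\V_c\cap\LL^2_t)\dotplus\sum_{0<t_h<t}\cM_h$. This proves (i).

Finally, suppose that $t_h\notin\Sigma(\eps)$ for some $h\in\Gamma$. Then
$[t_h-1/2,t_h+1/2]$ does not meet $\Sigma(\eps)$. If $h\geq0$,
Corollary \ref{improve} gives $\cH_{t_h-1/2}(\eps)=\cH_{t_h+1/2}(\eps)$, although by
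(i) and (ii) the dimensions differ by $\mu_h$. If $h<0$, it gives $\cM_h=\{0\}$.
Both contradict $\mu_h\geq1$. Hence $\Sigma(\eps)=\Sigma_0$, and the last assertion
follows from Theorem \ref{fredholm}.
\end{proof}

\section{Electro-magneto statics with decaying perturbations}

We now decide when the adapted multipoles can be replaced by those of the vacuum.
For $-N/2<t<t_*$ there are no multipoles, so only $t>t_*$ is of interest.

\begin{theo}\label{euclid}
Let $\eps$ be homogeneous at infinity, $t>t_*$ and $t\notin\Sigma_0$. The following
statements are equivalent:
\begin{itemize}
\item[\bf(i)] $(\eps-\id)\eta D\in\LL^2_t$ for all $D\in\cE^t$.
\item[\bf(ii)] For every $E\in\V_t(\eps)$ there is $D\in\cE^t$ with
$E-\eta D\in\LL^2_t$ and $\eps E-\eta D\in\LL^2_t$.
\end{itemize}
In this case $D$ is unique, and $E\mapsto D$ is a continuous map of $\V_t(\eps)$
onto $\cE^t$ with kernel $\X_t(\eps)$.
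\end{theo}

\begin{rem}
The hypothesis and condition (i) hold for every measurable medium with
$\eps-\id=O(r^{-\tau})$ and $\tau>t-t_*$. In terms of $s=t+1$ this means
$$\tau>s-N/2\quad\text{for }q\in\{1,N-1\},\qquad
\tau>s-1-N/2\quad\text{for }2\leq q\leq N-2 .$$
If in addition $\eps$ is $C^1$ on the support of $\eta$ with
$\nabla\eps=O(r^{-1-\tau})$, then $\eta\cE^t\subset\V_t(\eps)$, and hence
$\V_t(\eps)=\X_t(\eps)\dotplus\eta\cE^t$. The radius at which $\eta$ cuts off is
immaterial. Together with Theorem \ref{main} this recovers
\cite[Theorem 4.1]{pauly07} in the ranks $1\leq q\leq N-1$. The condition
$\tau\geq-s$ in \eqref{old} is not needed.
\end{rem}

\begin{rem}
Without such a rate the adapted multipoles cannot be avoided, even if one only asks
for an expansion of $E$. Let $q=1$ and $\eps=(1+\rho^{-\tau})\id$ with
$0<\tau\leq t-t_*$. Then $E:=\eta\,\eps^{-1}r^{1-N}dr$ belongs to $\V_t(\eps)$. Any
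$D\in\cE^t$ is solenoidal, so the spherical mean of its radial component is
$c\,r^{1-N}$ for a constant $c$. For no $c$ does
$r^{1-N}\big((1+\rho^{-\tau})^{-1}-c\big)$ lie in $\LL^2_t$ near infinity. Hence
$E\notin\LL^2_t+\eta\cE^t$.
\end{rem}

\begin{proof}
Assume (i) and let $D\in\cE^t$. By \eqref{sum} there are $E'\in\R_t$ and $F'\in\D_t$
with $F'-\eps E'=(\eps-\id)\eta D$. Then $E_D:=E'+\eta D$ satisfies
$\eps E_D=F'+\eta D$. So $E_D\in\V_t(\eps)$, and $E_D$ has the property in (ii).
Choose $E_D$ linearly in $D$. Since $\eta\cE^t\cap\LL^2_t=\{0\}$, the map
$D\mapsto E_D$ is injective modulo $\X_t(\eps)$. By \eqref{count} its range is a
complement of $\X_t(\eps)$ in $\V_t(\eps)$. This proves (ii) and the final
assertion.

Conversely, assume (ii). The linear map $E\mapsto D$ has kernel $\X_t(\eps)$, so it
is onto $\cE^t$ by \eqref{count}. For corresponding $E$ and $D$ we have
$$(\eps-\id)\eta D=(\eps E-\eta D)-\eps(E-\eta D)\in\LL^2_t .\qedhere$$
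\end{proof}

\appendix
\section{Appendix: $H$-convergence for differential forms}

We prove Lemma \ref{Hlem} by the method of oscillating test functions \cite{mt}. Let
$Z$ be the space of irrotational $q$-forms in $\LL^2(\rN)$, and let $\Pi$ be the
orthogonal projector onto $Z$. Forms orthogonal to $Z$ are solenoidal.

\emph{Compactness.} If $q=0$, the forms $E_n$ in Definition \ref{Hdef} converge
strongly by Rellich's theorem, and a weak-$*$ limit of $\eps_n$ is an $H$-limit.

Let $q\geq1$. The operators $K_n:=\Pi\eps_n|_Z$ are symmetric with
$\kappa^{-1}\leq K_n\leq\kappa$. Along a subsequence $K_n^{-1}$ converges in the
weak operator topology to an operator $B$, and $\kappa^{-1}\leq B\leq\kappa$. For
$k\in\mathbb N$ and a constant form $\xi$ choose $w\in Z$, linearly in $\xi$, with
$w=\xi$ in $U_k$. This is done by cutting off a potential of $\xi$. Put
$W_n:=K_n^{-1}B^{-1}w$. Then
$$W_n\wto w,\qquad\rot W_n=0,\qquad\dv(\eps_nW_n-B^{-1}w)=0 .$$
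After a diagonal selection, $\eps_nW_n$ converges weakly for all $k$ and $\xi$. We
write its limit in $U_k$ as $a_k\xi$.

Let $E_n,F_n$ be as in Definition \ref{Hdef}, with $U\subset U_k$. We pass to the
limit on both sides of $\eps_nE_n\cdot W_n=E_n\cdot\eps_nW_n$. This is possible by
Remark \ref{divcurlrem}, since $\eps_nE_n$ and $\eps_nW_n$ differ from forms with
bounded divergence by strongly convergent sequences. The result is
$$(F-P)\cdot\xi=E\cdot a_k\xi .$$
Take for $E_n$ the forms $W_n$ belonging to some $k'\geq k$ and $\xi'$. We get
$a_{k'}\xi'\cdot\xi=\xi'\cdot a_k\xi$ in $U_k$. Thus the $a_k$ are restrictions of
one symmetric field $a$, and $F-P=aE$ in general.

Moreover $\eps_nW_n\cdot W_n\to a\xi\cdot\xi$ as distributions in $U_k$. The left
hand side dominates both $\kappa^{-1}|W_n|^2$ and $\kappa^{-1}|\eps_nW_n|^2$. Weak
lower semicontinuity gives $a\xi\cdot\xi\geq\kappa^{-1}\max\{|\xi|^2,|a\xi|^2\}$.
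Hence $a$ is a medium.

\emph{Approximation and uniqueness.} Let $\eps_n$ $H$-converge to $a$, and let
$E,\rot E\in\LL^2(\rN)$. By the Lax-Milgram lemma there is a bounded sequence
$z_n\in Z$ with
$$F_n:=\eps_n(E+z_n)-aE\perp Z .$$
The forms $E_n:=E+z_n$ satisfy $\rot E_n=\rot E$ and $\dv\eps_nE_n=\dv aE$. If
$(z,F)$ is a weak limit point of $(z_n,F_n)$, then Definition \ref{Hdef} with
$P=-aE$ gives $F=az$. Since $F\perp Z$ and $z\in Z$, we get $z=0$ and $F=0$. Hence
$E_n\wto E$ and $F_n\wto0$. If $a'$ is a second $H$-limit, the same sequences give
$a'E=aE$. As $E$ was arbitrary, $a'=a$.\hfill$\square$

\end{document}
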